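# Integral DT4 virtual classes: arbitrary cosections and the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct integral reduced and cosection localized DT4 virtual classes on every separated algebraic space of finite type, for cosections that need be neither isotropic nor non-degenerate. After inverting 2 they agree with the known algebraic cycles. We then prove a Siebert-type formula that computes the virtual and reduced classes modulo 2, and computes them exactly in odd degree. As an application, the Borisov–Joyce class of a projective moduli space of sheaves of odd virtual dimension vanishes integrally whenever the Calabi–Yau fourfold has no 2-torsion in its cohomology. We also give non-zero classes of odd degree, one of them on a sextic fourfold. This answers a question of Savvas.

## 1. Introduction

We work over $\mathbb C$. Unless stated otherwise, $H_*$ denotes Borel–Moore homology with integer coefficients.

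### 1.1 Previous results

Let $X$ be the truncation of an oriented $(-2)$-shifted symplectic derived scheme of virtual dimension $n$.

- For $X$ proper, Borisov and Joyce [BJ] define a class in $H_n(X)$. Karpov [Ka] recently extended their construction to complex analytic spaces, with a Borel–Moore version.
- For $X$ quasi-projective and $n$ even, Oh and Thomas [OT1] define a Chow class with $\mathbb Z[\frac12]$-coefficients. Kiem and Park [KP] localize and reduce it by an isotropic cosection. Bae, Kool and Park [BKP] reduce it by non-degenerate cosections.
- For $X$ projective, Oh and Thomas [OT2] prove that the two classes agree after inverting 2, and that the Borisov–Joyce class is 2-torsion when $n$ is odd.
- For $X$ projective and an isotropic or non-degenerate cosection, Savvas [Sa] constructs integral localized and reduced classes. He compares them with the algebraic ones after inverting 2. He asks whether non-zero classes occur in odd virtual dimension [Sa, Remark 5.5].

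We remove projectivity and the dichotomy on cosections from Savvas's theorems. We then study the prime 2, which all these comparisons discard.

### 1.2 Setting

A *DT4 space* of virtual dimension $n$ is a separated algebraic space $X$ of finite type with the following structure:

- a perfect complex $K$ of amplitude $[-1,1]$ and rank $-n$, with a non-degenerate symmetric form $q$ and an orientation;
- an obstruction theory $K^\vee[1]\to\mathbb L_X$ for which the intrinsic normal cone is isotropic.

Oriented $(-2)$-shifted symplectic derived schemes give examples, with $K=\mathbb T|_X[1]$ [OT1, Proposition 4.3].

A *cosection* is a section $\sigma$ of the sheaf $\mathcal H^0(K)$ over an open subspace. A morphism $K\to\mathcal O$ gives one by duality. Put $\sigma^2=q(\sigma,\sigma)$. We call $\sigma$ *surjective* at $x$ if $q(\sigma,u)(x)\ne0$ for some cosection $u$ defined étale locally near $x$. We call it *admissible* at $x$ if it is surjective at $x$ and $\sigma^2(x)\notin\mathbb R_{<0}$.

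A *datum* $(P,\sigma,Z)$ consists of:

- an oriented finite-dimensional real vector space $P$ of global cosections, whose non-zero elements are admissible everywhere;
- a subset $Z\subset X(\mathbb C)$ that is closed in the Euclidean topology;
- a cosection $\sigma$, defined on a Zariski open set containing $X\setminus Z$, such that $\sigma+p$ is admissible on $X\setminus Z$ for every $p\in P$.

The main types are the following.

**(a)** $P=0$, and $\sigma$ is *any* global cosection. Here $Z$ is the union of the locus where $\sigma$ is not surjective and the closure of $\{\sigma^2\in\mathbb R_{<0}\}$.

**(b)** $P=0$, and $\sigma$ is surjective on a Zariski open set $U=X\setminus Z$, with $\sigma^2=0$ or $\sigma^2=1$. By rescaling, this covers every $\sigma$ for which $\sigma^2$ is the square of a unit.

**(c)** $Z=X$ and $\sigma=0$. Take a $k$-dimensional complex space $\Sigma$ of global cosections whose non-zero elements are everywhere surjective. Suppose $q|_\Sigma$ is constant, of any rank $\rho$. Write $\Sigma=N\oplus\Sigma_0$ with $N$ the radical, and let $\Sigma_0^+$ be a positive real form of $\Sigma_0$. Take $P=N\oplus\Sigma_0^+$, which has dimension $2k-\rho$.

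### 1.3 Results

**Theorem A.** *Every datum on a DT4 space determines a canonical class*
$$[X]_{P,\sigma}\in H_{n+\dim P}(Z).$$
*Write $[X]_P$ for the class of $(P,0,X)$, and put $[X]^{\rm vir}=[X]_0$.*

1. *The pushforward of $[X]_{P,\sigma}$ to $X$ is $[X]_P$. Moreover $[X]_{P'}=0$ for every proper subspace $P'\subset P$.*
2. *For a projective $(-2)$-shifted symplectic derived scheme, $[X]^{\rm vir}$ is the Borisov–Joyce class.*
3. *Let $X$ be quasi-projective. The cycle of [OT1], the localized and reduced cycles of [KP], and the reduced cycle of [BKP] map to the corresponding classes $[X]_{P,\sigma}$ in homology with $\mathbb Z[\frac12]$-coefficients.*

Suppose $X$ is quasi-projective. Then $K$ has a symmetric resolution $[B\to F\to B^\vee]$. Let $F^+$ be a positive real form of $F$. We show that
$$\kappa(K)=[F^+]-[B_{\mathbb R}]\in KO(X)$$
is independent of the resolution, and we write $w_i(K)$ for its Stiefel–Whitney classes. Let $\beta\colon H^i(-;\mathbb Z/2)\to H^{i+1}(-;\mathbb Z)$ be the Bockstein. For an embedding of $X$ in a smooth variety $M$, let $c_F(X)_j$ be the $j$-dimensional part of Fulton's class $c(T_M)\cap s(X,M)$. It depends only on $X$.

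**Theorem B.** *Put $\delta=n+\dim P$.*

1. *If $X$ is quasi-projective, then*
$$[X]_P\equiv\sum_j w_{2j-\delta}(K)\cap c_F(X)_j\pmod 2 .$$
*If moreover $\delta$ is odd, then in integral homology*
$$[X]_P=\sum_j \beta w_{2j-\delta-1}(K)\cap c_F(X)_j .$$
2. *Let $X$ be any DT4 space and let $\delta$ be odd. Suppose that $Z=X$, or that the datum has type (b). Then $[X]_{P,\sigma}$ is a finite sum of classes $g_*(\beta w_i(g^*K)\cap z)$. Here $g\colon V\to Z$ is proper, $V$ is smooth and quasi-projective, and $z$ is an algebraic cycle on $V$.*

In particular, on a projective $X$, the parity of a DT4 invariant with a given integral insertion depends only on the scheme $X$ and on $w(K)$.

Now let $W$ be a smooth projective fourfold with $K_W\cong\mathcal O_W$, and let $\pi\colon X\times W\to X$ be the projection. We consider DT4 spaces of two kinds, with $q$ given by Serre duality.

**(M1)** $X$ is open in the moduli space of simple sheaves on $W$ with Chern character $v$. Here $K=(\tau_{[1,3]}R\mathcal Hom_\pi(\mathcal E,\mathcal E))[2]$ for the twisted universal sheaf $\mathcal E$, and $n=2-\chi(v,v)$.

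**(M2)** $K=R\mathcal Hom_\pi(\mathcal E,\mathcal E)_0[2]$ for a perfect complex $\mathcal E$ of non-zero rank on $X\times W$. This includes the usual moduli spaces of ideal sheaves and stable pairs.

**Theorem C.** *Assume that $H^*(W;\mathbb Z)$ has no 2-torsion.*

1. *If $n$ is odd, then $[X]^{\rm vir}=0$ in $H_n(X)$, and every localized class of type (b) vanishes in $H_n(Z)$.*
2. *Every reduced class $[X]_P$ of odd degree vanishes in case (M2). The same holds in case (M1) if $\chi(a,v)$ is odd for some perfect complex $a$ on $W$.*

This applies, for example, to all smooth Calabi–Yau complete intersection fourfolds in projective space. For such $W$ it improves the conclusion of [OT2, Theorem 5] from "2-torsion" to "zero".

**Theorem D.**

1. *There is a projective oriented $(-2)$-shifted symplectic derived scheme with $n=5$ and non-zero Borisov–Joyce class.*
2. *Let $W$ be a smooth sextic fourfold containing a plane. There is an open subset of a moduli space of Gieseker stable sheaves on $W$ whose class, reduced by the cosections of [BKP], has odd degree and is non-zero.*
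3. *There is an affine DT4 space with an everywhere surjective cosection whose virtual class has infinite order.*
4. *There is a projective oriented $(-2)$-shifted symplectic derived scheme, and a cosection $\sigma$ on an open set $U$, such that $\sigma^2$ vanishes nowhere and $[X]^{\rm vir}|_U\ne0$.*

Part 1 answers Savvas's question. Part 2 shows that the parity hypothesis in Theorem C(2) cannot be dropped. Part 3 shows that the set $\{\sigma^2<0\}$ cannot be omitted in (a). Part 4 shows that the square root in (b) is needed. In particular, the non-degenerate *meromorphic* case of [Sa, Theorem 4.2], as stated in the arXiv version, needs an additional hypothesis.

We do not compare our classes with those of [BJ] or [Ka] for non-projective $X$. We compare them with Savvas's localized and reduced classes only through Theorem A(3). We do not know whether Theorem C(1) holds when $W$ has 2-torsion.

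**Sources of the method.** Intersecting the isotropic cone with $iF^+$ is due to Oh and Thomas. Treating the components of the cone separately is in the spirit of Chang–Li [ChL]. The blow-up in §3 is a topological form of the one in [KP]; for isolated zeros, compare [KORT]. Theorem B is modelled on Siebert's formula [Si]. The real elliptic complex in §6 is that of DT4 gauge theory; see [CL].

## 2. Construction

### 2.1 Recollections

An orthogonal bundle $(F,q)$ has a continuous *real form* $F^+$, unique up to homotopy. This means that $F=F^+\oplus iF^+$ and that $q$ is real and positive definite on $F^+$. Write $v\mapsto v^+$ for the projection to $F^+$.

If $I\subset F$ is an isotropic subbundle, there is a continuous isometry $F\cong(I^\perp/I)\perp(I\oplus I^\vee)$. For an adapted real form this gives
$$F^+\cong(I^\perp/I)^+\oplus I,\tag{1}$$
where $I$ is embedded by $v\mapsto v^+$. Orientations of $F$ and of $I^\perp/I$ correspond under (1), with $I$ carrying its complex orientation [OT1, §2].

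We use three known facts.

**(F1)** For any quasi-projective $Y\to X$, the pullback $K_Y$ has a symmetric resolution $B\xrightarrow{d}F\xrightarrow{d^*}B^\vee$. The orientation of $K$ orients $F$. The induced orientation of $\mathrm{Ob}_y=H^0(K|_y)$ does not depend on the resolution. See [OT1, §4] and [Pa, §1].

**(F2)** For a local symmetric resolution on $X$, the truncation $[F^\vee\to B^\vee]$ is a perfect obstruction theory. The intrinsic normal cone is $[C/B]$, where $C\subset\ker d^*\subset F$ is an isotropic cone of pure dimension $\operatorname{rk}B$ [OT1, §4].

**(F3)** We have $q(u,v)=0$ for every local cosection $u$ and every closed point $v\in C$. This is the cone reduction lemma [KL, Proposition 4.3], applied to the perfect obstruction theory in (F2).

Let $E$ be an oriented real bundle on a variety $V$, and let $s$ be a continuous section with zeros in a closed set $A$. Write
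$$e(E,s)[V]\in H_{2\dim V-\operatorname{rk}E}(A)$$
for the cap product of $[V]$ with the pullback of the Thom class by $s$. It is invariant under homotopies of $s$ with zeros in $A$. By the projection formula, it may be computed on any proper birational model of $V$.

**Lemma 2.1.** *Let $I$ be a complex vector bundle on $V$, embedded as a real subbundle of $E$, and let $\tau$ be the tautological section on its total space. Suppose that $s$ vanishes on $A$, and that its image $\bar s$ in $E/I$ vanishes nowhere else. Then*
$$e(E,\tau+s)[\operatorname{Tot}I]=e(E/I,\bar s)[V]\quad\text{in }H_*(A).$$

*Proof.* Split $E=I\oplus E/I$ and write $s=(s_I,\bar s)$. For $u\in[0,1]$, the sections $(\tau+us_I,\bar s)$ all have zero set $A$. At $u=0$, apply multiplicativity of Thom classes and the identity $e(I,\tau)[\operatorname{Tot}I]=[V]$. ∎

### 2.2 Definition

Write the fundamental cycle of the intrinsic normal cone as $\sum m_i[\mathfrak c_i]$, and let $X_i\subset X$ be the image of $\mathfrak c_i$.

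A *model* of $\mathfrak c_i$ is a proper birational map $Y\to X_i$ from a quasi-projective variety, together with a symmetric resolution of $K_Y$. Models exist by Chow's lemma and (F1). Over a dense open set where $Y\to X_i$ is an isomorphism, $\mathfrak c_i$ pulls back to a subvariety of $F$. Its closure $C_Y\subset F$ is an integral $B$-invariant cone of dimension $\operatorname{rk}B$.

A *lift* of a cosection is a continuous section of $F$, killed by $d^*$, that represents the cosection in each $\mathrm{Ob}_y$. Lifts exist by partitions of unity, and they form a convex set.

**Lemma 2.2.** *Let $v\in(C_Y)_y$. If $v\neq0$, then $v^+\ne0$. If $t\in F_y$ represents a cosection that is admissible at the image of $y$, then $(v+t)^+\ne0$.*

*Proof.* The identities $q(v,v)=0$ and $q(u,v)=0$ of (F2) and (F3) depend only on classes in $\mathrm{Ob}_y$. They therefore hold on a dense subset of $C_Y$, and by continuity on all of it. The first claim follows because $q$ is negative definite on $iF^+$.

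For the second, $q(v+t,v+t)=q(t,t)\notin\mathbb R_{<0}$. Hence $v+t\in iF^+$ forces $t=-v$. Then $q(t,u)=0$ for every local cosection $u$, which contradicts surjectivity. ∎

Lift the elements of $P$ linearly. By Lemma 2.2 with $v=0$, their projections span a subbundle $P^+\subset F^+$ of rank $\dim P$. Put $E=F^+/P^+$, oriented so that $F^+\cong E\oplus P$.

Let $Y_Z$ be the preimage of $Z$. Choose a continuous section $t$ of $F$ that vanishes on $Y_Z$ and, off $Y_Z$, is a positive continuous multiple of a lift $t_\sigma$ of $\sigma$. For example, take
$$t=\frac{\min(1,\operatorname{dist}(\cdot,Y_Z))}{1+|t_\sigma|}\,t_\sigma .$$
Such sections form a convex set.

Let $\tau$ be the tautological section on $C_Y$, and let $s$ be the image of $(\tau+t)^+$ in $E$. For $\mu>0$ and $p\in P$, the cosection $\mu\sigma+p$ is admissible off $Z$. Hence, by Lemma 2.2, the zero set of $s$ is exactly $Y_Z$, embedded by the zero section. Choose a model $f_i\colon Y_i\to X_i$ for each $i$, and define
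$$[X]_{P,\sigma}=\sum_i m_i\,f_{i*}\,e(E,s)[C_{Y_i}]\in H_{n+\dim P}(Z).\tag{2}$$

**Proposition 2.3.** *Each term of (2) is independent of all choices.*

*Proof.* Any two choices of real form, lifts and $t$ are homotopic, and Lemma 2.2 applies along the homotopy. By the projection formula, we may also pull a model back along a projective birational map.

Take the closure of the graph of $y\mapsto\operatorname{im}d_y$ in a Grassmann bundle. After pulling back to it, there is an isotropic subbundle $I\subset F$ that contains $\operatorname{im}d$ and equals it generically. Call such a model *flattened*. By density, $C_Y$ lies in $I^\perp$ and is $I$-invariant, and all lifts lie in $I^\perp$. Put
$$\bar F=I^\perp/I=\mathcal H^0(K_Y)/\text{torsion},\qquad \bar C=C_Y/I\subset\bar F .$$
The cosections induce algebraic sections of $\bar F$ on their domains, and the lifts project to these sections.

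A continuous splitting identifies $C_Y$ with the total space of $I$ over $\bar C$. By Lemma 2.2 and $I$-invariance, $I$ embeds in $E$, and the section induced by $s$ in $E/I$ vanishes on $\bar C$ only along $Y_Z$. By (1), $E/I=\bar F^+/P^+$. Lemma 2.1 now shows that the term is unchanged when $(F,C_Y)$ is replaced by $(\bar F,\bar C)$.

The bundle $\bar F$ depends only on $Y\to X$. Its form, its orientation, the cone $\bar C$ and the induced sections are all determined on a dense open set, where $\bar F_y=\mathrm{Ob}_y$. So they are independent of the resolution. Finally, any two models pull back to flattened models on a common $Y$. ∎

**Proof of Theorem A(1) and A(2).** Replace $t$ by $ut$ with $u\in[0,1]$. The zeros stay in the zero section, which proves the first claim of A(1). For the second claim, apply the first to the datum $(P',\sigma,\varnothing)$ with $\sigma\in P\setminus P'$.

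If $X$ is quasi-projective, take a global resolution and $Y_i=X_i$. Then $[X]^{\rm vir}=e(F^+,\tau^+)[C]$ is the intersection of $C$ with $iF^+$ inside $F$. For projective $(-2)$-shifted symplectic $X$, Oh and Thomas prove that this intersection equals the Borisov–Joyce class in integral homology [OT2, Introduction and §7]. ∎

## 3. A blow-up formula and the algebraic cycles

Fix a model. Put $V=\mathbb P(C_Y)$ and $L=\mathcal O_V(-1)\subset F$. If $C_Y$ is the zero section, put $V=Y$ and $L=0$ instead. Let $g\colon V\to X$ be the projection and let $V_Z=g^{-1}(Z)$. By Lemma 2.2, $L$ embeds in $E$, and the image $\bar t$ of $t^+$ in $E/L$ vanishes exactly on $V_Z$.

When $L\neq0$, the map $\operatorname{Tot}L\to C_Y$ is proper and birational. By Lemma 2.1, the contribution of the model to (2), before multiplying by $m_i$, is therefore
$$g_*\,e(E/L,\bar t)[V].\tag{3}$$
The same formula holds with $(\bar F,\bar C)$ in place of $(F,C_Y)$.

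**Lemma 3.1.** *Let $s$ be an isotropic algebraic section of an $SO(2r)$-bundle $G$ on a quasi-projective variety $V$. Then $\sqrt e(G,s)[V]$ maps to $e(G^+,s^+)[V]$ in $H_*(s^{-1}(0);\mathbb Z[\frac12])$.*

*Proof.* For $s=0$ this is [OT1, §3.1]. Otherwise, blow up the zero scheme of $s$, and let $D$ be the exceptional divisor. Then $M=\mathcal O(D)$ is an isotropic subbundle of $G$, and $s$ is its canonical section. By [KP, §§4–5], the algebraic class is the pushforward of $\sqrt e(M^\perp/M)\cap[D]$. By (1), the topological class is the pushforward of $e((M^\perp/M)^+)\cap[D]$. Now apply the case $s=0$. ∎

**Proof of Theorem A(3).** The algebraic cycles are defined using a global resolution in which the cosections are algebraic sections of $F$. Use this resolution, with $Y_i=X_i$.

The Oh–Thomas cycle is $\sqrt e(F,\tau)[C]$, so Lemma 3.1 applies directly.

For a datum of type (c), put $F_{\rm red}=\Sigma^\perp/N$. By (F3), $\tau$ induces an isotropic section $\bar\tau$ of $F_{\rm red}$ on each component of $C$. The reduced cycles are $\sqrt e(F_{\rm red},\bar\tau)[C]$, with $(k,\rho)=(1,0)$ in [KP] and $\rho=k$ in [BKP]. Choose a continuous splitting
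$$F\cong F_{\rm red}\perp\Sigma_0\perp(N\oplus N^\vee).$$
It identifies $(E,s)$ with $(F_{\rm red}^+,\bar\tau^+)$. Orient $\Sigma_0^+$ to match the orientation of $F_{\rm red}$. Then Lemma 3.1 applies again.

Finally, let $\sigma$ be a global isotropic cosection, and let $\bar\sigma$ be the induced section of $L^\perp/L$ on $V$. By its definition [KP, §1.2], the localized cycle is
$$\sum_i m_i\,g_*\sqrt e(L^\perp/L,\bar\sigma)[V_i].$$
In (3) we have $E/L=(L^\perp/L)^+$, and we may take $\bar t=\lambda\bar\sigma^+$ with $\lambda>0$ off $V_Z$. The linear homotopy from $\bar t$ to $\bar\sigma^+$ has its zeros in $V_Z$. Lemma 3.1 completes the proof. ∎

## 4. The $KO$-class of a self-dual complex

For use in §6 we allow bundles of infinite rank. Let $T$ be a finite CW complex. A *self-dual complex* on $T$ is a bounded complex $A$ of Hilbert bundles with the following properties:

- its differentials are norm-continuous, and its fibrewise cohomology is finite-dimensional;
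- it has a graded-symmetric pairing $q$, compatible with the differential, that induces isomorphisms $A^i\cong(A^{-i})^\vee$.

Choose a Hermitian metric. Let $A^+\subset A^0$ be the positive spectral subbundle of $\operatorname{Re}q$. The negative one is $iA^+$, so $A^+$ is a real form. Consider the real complex
$$A_{1/2}=[\cdots\to A^{-2}\to A^{-1}\to A^+],$$
whose last map is $a\mapsto(da)^+$.

In each fibre, $I=d(A^{-1})$ is closed and isotropic. Hence $v\mapsto v^+$ is bounded below on $I$, and $A_{1/2}$ has the same cohomology as $A$ in negative degrees. Moreover $H^0(A_{1/2})\cong A^+\cap I^\perp$, and this embeds in $I^\perp/I=H^0(A)$. So $A_{1/2}$ is Fredholm, and it is acyclic if $A$ is.

Define $\kappa(A)\in KO(T)$ to be the index of the family $d+d^*\colon A_{1/2}^{\rm even}\to A_{1/2}^{\rm odd}$. It is homotopy invariant, hence independent of the metric. It is additive under orthogonal sums and vanishes on acyclic complexes. For $A=[B\to F\to B^\vee]$ it equals $[F^+]-[B_{\mathbb R}]$.

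**Lemma 4.1.**

1. *If $A=D\oplus D^\vee$ is hyperbolic, then $\kappa(A)$ is the realification of a complex class.*
2. *Let $R$ be a self-dual complex of finite rank. Let $\phi\colon R\to A$ be a fibrewise quasi-isomorphism that preserves the pairings up to chain homotopy. Then $\kappa(R)=\kappa(A)$.*

*Proof.* (1) Use dual metrics on $D$ and $D^\vee$. The automorphism $(i,-i)$ preserves the metric, the pairing and the differential, and its square is $-1$. So it is a complex structure on $A_{1/2}$.

(2) View the pairings as maps to the duals. The chain map $\epsilon=q_R-\phi^\vee q_A\phi\colon R\to R^\vee$ is symmetric and null-homotopic. It therefore factors as
$$R\xrightarrow{a}J\xrightarrow{b}R^\vee,\qquad J=\operatorname{cone}(\mathrm{id}_R).$$
The hyperbolic form on $J\oplus J^\vee$ pulls back along $(a,\frac12b^\vee)$ to $\frac12(\epsilon+\epsilon^\vee)=\epsilon$. Thus
$$(\phi,a,\tfrac12b^\vee)\colon R\to A\perp(J\oplus J^\vee)$$
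is a quasi-isomorphism that preserves the pairings strictly. Since $q_R$ is non-degenerate in each degree, the target is the orthogonal sum of $R$ and an acyclic self-dual complex. As $J\oplus J^\vee$ is also acyclic, additivity gives the claim. ∎

A quasi-projective scheme admits a vector bundle torsor with affine total space (Jouanolou's trick). This total space deformation retracts onto a finite complex. On it, isomorphisms in the derived category between bounded complexes of bundles are represented by chain maps, uniquely up to homotopy. By Lemma 4.1(2), $\kappa(K)$ is therefore independent of the resolution. It commutes with pullback by construction.

## 5. Proof of Theorem B

An oriented real bundle $G$ of rank $r$ satisfies $e(G)\equiv w_r(G)$ modulo 2. If $r$ is odd, then $e(G)=\beta w_{r-1}(G)$ [MS, Problem 15-D].

Let $g\colon V\to X$ be a map from a quasi-projective variety, and let $G$ be an oriented bundle on $V$ of rank $2\dim V-\delta$. Suppose that, up to trivial bundles,
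$$[G]=\kappa(g^*K)+\xi_{\mathbb R}\quad\text{for an algebraic virtual bundle }\xi.\tag{4}$$
Then $w(G)=w(g^*K)\,c(\xi)$ modulo 2. Let $z_j$ be the $j$-dimensional part of $c(\xi)\cap[V]$. Since $\beta$ is linear over integral cohomology, we obtain
$$e(G)\cap[V]\equiv\sum_jw_{2j-\delta}(g^*K)\cap z_j\pmod2,\tag{5}$$
$$e(G)\cap[V]=\sum_j\beta w_{2j-\delta-1}(g^*K)\cap z_j\qquad(\delta\text{ odd}).\tag{6}$$

**The case $Z=X$.** In (3) we have $\bar t=0$, and $G=E/L$ satisfies (4) with $\xi=B-L$. Replacing $V$ by a resolution of singularities and applying (6) proves B(2) in this case.

If $X$ is quasi-projective, use a global resolution. By the formula for the Segre class of a cone [Fu, §4.1],
$$\sum_i m_i\,g_*\big(c(B)c(L)^{-1}\cap[V_i]\big)=c(B)\cap s(C).$$
The right side equals $c_F(X)$, as in [Si]. Indeed, the fibre product of $C$ and $C_{X/M}$ over the intrinsic normal cone is an extension of $C$ by $T_M|_X$, and also an extension of $C_{X/M}$ by $B$. Hence $c(B)\cap s(C)=c(T_M)\cap s(C_{X/M})$ by [Fu, Example 4.1.6]. Now (5), (6) and the projection formula prove B(1).

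**Type (b).** Use (3) for the pair $(\bar F,\bar C)$ of a flattened model, and replace $V$ by a resolution. Put $F'=L^\perp/L$. The bundle $F'^+=E/L$ satisfies (4) with $\xi=B-I-L$. If $V_Z=V$, apply (6).

Otherwise, $\sigma$ induces a rational section $\sigma'$ of $F'$. It is regular and non-zero off $V_Z$, and $q(\sigma',\sigma')=c$ is the constant $0$ or $1$. After further blowing up, we may assume that $V$ is smooth and that $\sigma'$ spans a line subbundle $M\subset F'$. Let $D$ be the divisor of $\sigma'$ as a rational section of $M$. Its support $|D|$ lies in $V_Z$.

The bundle $M$ is isotropic along $|D|$. This is clear if $c=0$. If $c=1$, write a local generator of $M$ as $f\sigma'$. Its square $f^2$ is regular, so $f$ is regular. Since $f$ has divisor $-D$, it vanishes on $|D|$. Consequently $M\to F'^+$ is injective on a neighbourhood of $|D|$.

Off $|D|$ we have $\sigma'^+\ne0$, because $\sigma'\ne0$ and $c\ge0$. Choose a continuous function $\lambda\geq0$ that vanishes exactly on $|D|$ and such that $\lambda\sigma'$ extends continuously by zero. The linear homotopy from $\bar t$ to $\lambda\sigma'^+$ has its zeros in $V_Z$. By excision and multiplicativity,
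$$e(F'^+,\bar t)[V]=e(F'^+/M)\cap e(M,\lambda\sigma')[V]=e(F'^+/M)\cap[D]\quad\text{in }H_*(V_Z).$$
For the last equality, the top homology of $|D|$ is free on its components, and the coefficient of each component is the winding number of $\sigma'$ around it.

On a resolution of each component of $D$, the bundle $F'^+/M$ satisfies (4). These components map to $Z$, so (6) finishes the proof. ∎

## 6. Proof of Theorem C

Let $\mathcal S(T)\subset KO(T)$ be the set of classes whose Stiefel–Whitney classes all have integral lifts. Equivalently, all their classes $\beta w_i$ vanish. By the Whitney formula, $\mathcal S(T)$ is a subgroup, and it is stable under pullback. It contains the trivial bundles and all realifications of complex classes, and hence it contains $2KO(T)$. It equals $KO(T)$ when $H^*(T;\mathbb Z)$ is torsion-free.

**Proposition 6.1.** *Assume that $H^*(W;\mathbb Z)$ has no 2-torsion. Let $Y$ be a smooth affine variety and $\mathcal E$ a perfect complex on $Y\times W$. Let $R$ be a self-dual complex of algebraic vector bundles that represents $R\mathcal Hom_\pi(\mathcal E,\mathcal E)[2]$ with its Serre pairing. Then $\kappa(R)\in\mathcal S(Y)$.*

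*Proof.* Let $T\subset Y$ be a finite complex that is a deformation retract. Represent $\mathcal E$ by a bounded complex of bundles $\mathcal E^\bullet$.

*Step 1: passing to the Dolbeault complex.* Let $A$ be the family over $T$ of total Dolbeault complexes of $\mathcal End^\bullet(\mathcal E^\bullet)$ along $W$, shifted by 2. Complete the $(0,p)$-forms in the Sobolev space of order $2-p$. Let $\Omega$ be a holomorphic volume form. The pairing
$$(\alpha,\alpha')\mapsto\int_W\operatorname{str}(\alpha\wedge\alpha')\wedge\Omega$$
makes $A$ a self-dual complex in the sense of §4.

The relative Dolbeault forms that are holomorphic in the $Y$-direction compute $R\pi_*$. In this model, cup product is wedge product and the Serre trace is integration, after rescaling $\Omega$. Since $Y$ is Stein, the global sections of the terms of $R$ are projective modules. So the identification of $R$ with this model is given by a chain map, which preserves the pairings up to chain homotopy. By base change it is a quasi-isomorphism on every fibre. Lemma 4.1(2) gives $\kappa(R)=\kappa(A)$.

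*Step 2: reducing to a topological index.* Multiply the differential of $\mathcal E^\bullet$ by $u\in[0,1]$. This gives a homotopy of self-dual complexes. At $u=0$ we obtain an orthogonal sum of two kinds of terms:

- hyperbolic complexes, coming from $\mathcal Hom(\mathcal E^i,\mathcal E^j)\oplus\mathcal Hom(\mathcal E^j,\mathcal E^i)$ with $i<j$;
- the Dolbeault complexes $A_i$ of $(\mathcal End\,\mathcal E^i,\pm\operatorname{tr})$.

The sign does not matter, since multiplication by $\sqrt{-1}$ changes it. By Lemma 4.1(1), $\kappa(R)\equiv\sum_i\kappa(A_i)$ modulo $\mathcal S(T)$.

Choose Hermitian metrics. The Hermitian endomorphisms form a real form $\operatorname{Herm}\mathcal E^i$ of $\mathcal End\,\mathcal E^i$. Let $\Lambda_+$ be a real form of $\Lambda^{0,2}_W$ for the pairing $\alpha\wedge\alpha'\wedge\Omega/\mathrm{vol}$. Then $(A_i)_{1/2}$ is a complex of differential operators with symbol
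$$\big(\Lambda^{0,0}\to\Lambda^{0,1}\to\Lambda_+\big)\otimes_{\mathbb R}\operatorname{Herm}\mathcal E^i .$$
The first factor is a fixed real symbol on $W$. It is elliptic, by the acyclicity statement of §4 applied to the Koszul complex.

Twisting this symbol by real bundles and taking the family index [AS] gives a homomorphism
$$\operatorname{ind}\colon KO(T\times W)\to KO(T).$$
It is natural in the finite complex $T$, and it takes complex classes to complex classes. We have $\kappa(A_i)=\operatorname{ind}(\operatorname{Herm}\mathcal E^i)$.

*Step 3: the Künneth argument.* For complex topological bundles $G$ and $G'$,
$$\operatorname{Herm}(G\oplus G')\cong\operatorname{Herm}G\oplus\operatorname{Herm}G'\oplus\operatorname{Hom}(G,G')_{\mathbb R}.$$
So $G\mapsto\operatorname{ind}(\operatorname{Herm}G)$ induces a natural homomorphism
$$\Psi\colon KU^0(T\times W)\to KO(T)/\mathcal S(T).$$
It remains to show that $\Psi=0$.

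The differentials of the Atiyah–Hirzebruch spectral sequence are torsion, so $KU^*(W)$ has no 2-torsion. By the Künneth theorem [At], the cokernel of
$$KU^*(T)\otimes KU^*(W)\to KU^*(T\times W)$$
is $\operatorname{Tor}(KU^*(T),KU^*(W))$, which has odd order. The target of $\Psi$ is killed by 2. It therefore suffices to treat products $a\boxtimes b$, where $a$ is the class of a vector bundle on $T$ or of a map $T\to U(N)$.

By naturality, we may then replace $T$ by a complex Grassmannian or by $U(N)$. Both have torsion-free cohomology, so for them the target of $\Psi$ is zero. ∎

**Proof of Theorem C.** If $n$ is odd in case (M1), then $\chi(v,v)$ is odd, so the parity hypothesis of part 2 holds. We may thus assume that hypothesis throughout. By Theorem B(2), it suffices to prove $\kappa(g^*K)\in\mathcal S(V)$ for every map $g\colon V\to X$ from a smooth quasi-projective variety.

In case (M2), replace $V$ by an affine Jouanolou torsor $Y$. The trace splits $R\mathcal Hom_\pi(\mathcal E,\mathcal E)[2]$ orthogonally into $K_Y$ and the constant complex $H^*(\mathcal O_W)[2]\otimes\mathcal O_Y$. Now apply Proposition 6.1.

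In case (M1), the sheaf $\mathcal E$ is twisted by a class $\alpha\in\operatorname{Br}(V)$. The twisted complex $R\mathcal Hom_\pi(a,\mathcal E)$ has odd rank. Over a field, the index of $\alpha$ divides the rank of every $\alpha$-twisted vector space. Hence $\alpha$ has odd index over $\mathbb C(V)$, and it is split by a field extension of odd degree.

Realize this extension by a projective map $h\colon V'\to V$ with $V'$ smooth. The map $\operatorname{Br}(V')\to\operatorname{Br}(\mathbb C(V'))$ is injective, so $\mathcal E$ becomes untwisted on $V'$. Since $h_*h^*=\deg h$ on $H^*(V;\mathbb Z)$, the map $h^*$ is injective on 2-torsion. The classes $\beta w_i$ are 2-torsion, so we may replace $V$ by $V'$, and then by an affine Jouanolou torsor $Y$.

On $Y$ we have $H^j(Y,K_Y)=0$ for $|j|\ge2$, and $H^j(Y,\mathcal O_Y)=0$ for $j\ne0$. So the truncation triangles split, and the pairings between $K_Y$ and $\mathcal O_Y[\pm2]$ vanish. This gives
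$$R\mathcal Hom_\pi(\mathcal E,\mathcal E)[2]\cong K_Y\perp\big(\mathcal O_Y[2]\oplus\mathcal O_Y[-2]\big),$$
where the second summand is hyperbolic. Proposition 6.1 and Lemma 4.1(1) finish the proof. ∎

## 7. Proof of Theorem D

Suppose that $X$ is smooth. Then the spaces $\mathrm{Ob}_x$ form an orthogonal bundle $\mathrm{Ob}$. In Proposition 2.3 we have $\bar F=\mathrm{Ob}$, and $\bar C$ is the zero section. Hence
$$[X]_P=e(\mathrm{Ob}^+/P^+)\cap[X].\tag{7}$$

### 7.1 Parts 1 and 4

Let $\Gamma=(\mathbb Z/2)^2$ act on $F_0=\mathbb C^3$ as the diagonal subgroup of $SO(3)$. Suppose $\Gamma$ acts freely on a smooth projective variety $\tilde X$. Then
$$\big(T^*[-2]\tilde X\times F_0[-1]\big)/\Gamma$$
is an oriented $(-2)$-shifted symplectic derived scheme. Its truncation is $X=\tilde X/\Gamma$, and its obstruction bundle is the flat bundle $F$ associated with $F_0$.

*Part 1.* Take $X$ to be a product $S=S_1\times S_2$ of two Enriques surfaces, covered by the product $\tilde S$ of their K3 covers. Then $n=8-3=5$. Let $a,b\in H^1(S;\mathbb Z/2)$ be the classes of the two double covers. Then
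$$w_2(F^+)=a^2+ab+b^2,\qquad w_3(F^+)=a^2b+ab^2 .$$
The map $H^2(\pi_1S_i;\mathbb Z/2)\to H^2(S_i;\mathbb Z/2)$ is injective, so $a^2\neq0$ and $b^2\ne0$. By the Künneth formula, $w_2\ne0$ and $w_3\ne0$. Part 1 now follows from (7) and Theorem A(2).

*Part 4.* Take $\tilde X=\tilde S\times\mathbb P(F_0\oplus\mathbb C)$, so that $X=\mathbb P_S(F\oplus\mathcal O)$. On the open set $U=\{v\in F:q(v,v)\ne0\}$, the tautological section is a cosection whose square vanishes nowhere. By (7), it suffices to show that $w_3=w_3(F^+)$ is non-zero on the subspace
$$U'=\{zv:\ |z|=1,\ v\in F^+,\ |v|=1\}\subset U.$$

This subspace is the unit circle bundle of $\ell\otimes\mathbb C$, where $\ell$ is the tautological line on the real projective bundle $\mathbb P(F^+)$. Put $x=w_1(\ell)$. With $\mathbb Z/2$-coefficients,
$$H^*(\mathbb P(F^+))=H^*(S)[x]/(x^3+w_2x+w_3),$$
and the circle bundle has Euler class $x^2$.

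Suppose that $w_3$ vanishes on $U'$. The Gysin sequence then gives $\alpha\in H^1(S;\mathbb Z/2)$ and $\varepsilon\in\mathbb Z/2$ with
$$w_3=x^2(\alpha+\varepsilon x)=\alpha x^2+\varepsilon w_2x+\varepsilon w_3 .$$
Since $w_2\neq0$, the coefficient of $x$ forces $\varepsilon=0$. The constant term then gives $w_3=0$, a contradiction. ∎

### 7.2 Part 3

Let $X=SL_2/\mathbb G_m$. It is an affine variety and an $\mathbb A^1$-bundle over $\mathbb P^1$. Let $\Lambda$ be the pullback of $\mathcal O(1)$. Take the $(-2)$-shifted cotangent bundle of the derived zero locus of the zero section of $\Lambda$. Its truncation is $X$, and $\mathrm{Ob}=\Lambda\oplus\Lambda^{-1}$ is hyperbolic.

The two entries of the first row of a matrix in $SL_2$ give sections of $\Lambda$ and $\Lambda^{-1}$ with no common zero. They define an everywhere surjective cosection. However, by (7), $[X]^{\rm vir}$ is dual to $\pm c_1(\Lambda)$, which generates $H^2(X;\mathbb Z)\cong\mathbb Z$. ∎

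### 7.3 Part 2

Let $\Pi$ be a plane in a smooth sextic $W\subset\mathbb P^5$; the Fermat sextic contains one. Its normal bundle fits into an exact sequence
$$0\to N_\Pi\to\mathcal O_\Pi(1)^3\to\mathcal O_\Pi(6)\to0 .$$
The last map is given by a regular sequence of three quintics, which has no linear syzygies. Hence $H^0(N_\Pi)=H^2(N_\Pi)=0$, and $Q=H^1(N_\Pi)$ has dimension $28-9=19$. Since $\det N_\Pi=K_\Pi$, the local-to-global spectral sequence gives
$$\operatorname{Ext}^i(\mathcal O_\Pi,\mathcal O_\Pi)=\mathbb C,\ 0,\ Q,\ 0,\ \mathbb C\qquad(i=0,\dots,4).$$

**The sheaves.** Put $U_1=\mathbb C^{34}$ and $U_2=\mathbb C^2$. Let $H$ be the vector space of maps
$$\varphi\colon U_1\otimes\mathcal O_W\to U_2\otimes\mathcal O_\Pi(7).$$
Note that $h^0(\mathcal O_\Pi(7))=36$. Let $H^\circ\subset H$ be the open set where:

1. $\varphi$ is injective on global sections;
2. $\varphi$ is surjective as a map of sheaves;
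3. every 17-dimensional subspace of $U_1$ generates a subsheaf of rank 2 on $\Pi$.

Condition 1 fails in codimension $72-34+1=39$. Condition 2 fails in codimension at least $33-2=31$. For condition 3, evaluate at 36 points of $\Pi$ that impose independent conditions on $\mathcal O_\Pi(7)$. For a fixed subspace, failure imposes codimension 16 at each point. So condition 3 fails in codimension at least $16\cdot36-17^2=287$. Thus $H\setminus H^\circ$ has codimension at least 31.

For $\varphi\in H^\circ$, the sheaf $\mathcal E=\ker\varphi$ is Gieseker stable. Indeed, all its subsheaves have slope at most 0. A subsheaf of slope 0 and rank $0<r<34$ has saturation $U'\otimes\mathcal O_W$ in $U_1\otimes\mathcal O_W$, for some $r$-dimensional subspace $U'$. Let $r'$ be the rank on $\Pi$ of $\varphi(U'\otimes\mathcal O_W)$. Comparing the quadratic terms of the Hilbert polynomials, it suffices to check that $r'/r>2/34$. This follows from condition 1 when $r\le16$, and from condition 3 when $r\ge17$.

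**The moduli space.** The inclusion $\mathcal E\subset\mathcal E^{\vee\vee}$ recovers $\varphi$ up to the action of $G=(GL(U_1)\times GL(U_2))/\mathbb G_m$. This action is free because $\mathcal E$ is simple. Put $X=H^\circ/G$. It is smooth of dimension $34\cdot72-34^2-4+1=1289$.

Compute $\operatorname{Ext}^*(\mathcal E,\mathcal E)$ by the spectral sequence of the two-term complex $\varphi$. In total degrees $0$, $1$ and $2$, its only terms are, respectively,
$$E_1^{0,0}=\operatorname{End}U_1\oplus\operatorname{End}U_2,\qquad E_1^{1,0}=H,\qquad E_1^{0,2}=\operatorname{End}U_2\otimes Q .$$
No differential enters or leaves the last term. Therefore
$$\operatorname{Ext}^1(\mathcal E,\mathcal E)=T_\varphi X,\qquad \operatorname{Ext}^2(\mathcal E,\mathcal E)=\operatorname{End}U_2\otimes Q .$$
The map from $X$ to the moduli space of stable sheaves is thus injective and an isomorphism on tangent spaces. Since $X$ is smooth, it is an open immersion.

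The spectral sequence is multiplicative, and traces can be computed on its graded pieces. So, up to a sign that we absorb into $q_Q$, the Serre form is $\operatorname{tr}\otimes q_Q$. The bundle $\mathrm{Ob}$ is associated with an orthogonal representation of the connected group $G$, and is therefore orientable.

**The reduced class.** The cosections of [BKP] are the contractions of the Atiyah class of $\mathcal E$ with classes $\xi\in H^1(T_W)$. By naturality they equal $\mathrm{id}\otimes\bar\xi$, where $\bar\xi$ is, up to sign, the image of $\xi$ in $Q=H^1(N_\Pi)$. The map $H^1(T_W)\to Q$ is onto, because the surjection $H^0(\mathcal O_W(6))\to Q$ factors through it.

So $P=\mathrm{id}\otimes Q^+$. The bundle $\mathrm{Ob}^+/P^+$ is then the sum of 19 copies of the $SO(3)$-bundle associated with $G\to PGL(U_2)$. Its Euler class modulo 2 is $w_3^{19}\in H^{57}(X;\mathbb Z/2)$.

The class $w_3^{19}$ is non-zero in $H^*(BPGL_2;\mathbb Z/2)=\mathbb Z/2[w_2,w_3]$. An identification $U_1\cong U_2^{\oplus17}$ gives a section of $G\to PGL(U_2)$, so the class remains non-zero on $BG$. Finally, $H^j(BG;\mathbb Z/2)\to H^j(X;\mathbb Z/2)$ is an isomorphism for $j\le60$, because $H\setminus H^\circ$ has codimension at least 31.

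By (7), $[X]_P$ is a non-zero class of odd degree $2\cdot1289-57=2521$. ∎
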